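\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathsf d}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the Gess--Lamy estimates]{A short proof of the Gess--Lamy estimates for scalar conservation laws with a force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the averaging lemma of Gess and Lamy, for its full range of parameters, and of their regularity theorem for scalar conservation laws with a force. The kinetic equation is tested against one function, built from the resolvent of the transport operator with a damping rate that depends on the velocity. This replaces the separate treatment of small and large velocities, the successive interpolations and the multiplier theory of the original argument.
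\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fractional differentiability of entropy solutions of
\begin{equation}\label{eq:scl}
\begin{aligned}
\partial_t u+\operatorname{div}A(u)&=S&&\text{on }(0,T)\times\R^n,\\
u(0)&=u_0&&\text{on }\R^n,
\end{aligned}
\end{equation}
where $u_0$ and $S$ are integrable and the flux $A\in C^2(\R;\R^n)$ is nonlinear in a quantitative sense.

For $n=1$, $S=0$ and convex $A$, sharp estimates follow from the one-sided Oleinik inequality, see Bourdarias, Gisclon and Junca \cite{BGJ}. The general case is approached through the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}: with $a=A'$, the function
\begin{equation}\label{eq:chi}
f(t,x,v)=\one_{0<v<u(t,x)}-\one_{u(t,x)<v<0}
\end{equation}
solves
\begin{equation}\label{eq:kin}
\partial_tf+a(v)\cdot\nabla_xf=\partial_vm+\delta_{v=u}S
\end{equation}
with a measure $m\ge0$. For a power flux of degree $\ell+1$, the averaging argument of \cite{LPT} gives any order of differentiability below $1/(2\ell+1)$. Gess and Lamy \cite{GL} improved this order. Developing an idea of Tadmor and Tao \cite{TT}, they used the smallness of $a'$ near the degenerate velocity, together with the finiteness of singular moments of $m$. In the model case their result reads as follows.

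\begin{prop}[\cite{GL}]\label{prop:model}
Let $n=1$, $\ell>1$, and let $A(v)$ be $|v|^{\ell+1}$ or $\sgn(v)|v|^{\ell+1}$. If $u_0$ and $S$ are integrable and bounded, the entropy solution of \eqref{eq:scl} lies in $W^{s,1}_{loc}((0,T)\times\R)$ for every $s<\min(\frac13,\frac1{\ell+1})$.
\end{prop}

Behind this statement is an averaging lemma, and our purpose is to prove that lemma in a simpler way. Writing $z=(t,x)$ and $b=(1,a)$, it deals with the equation
\begin{equation}\label{eq:transport}
b(v)\cdot\nabla_zf=\partial_vg+h\qquad\text{on }\Omega\times\R,
\end{equation}
where $\Omega\subset\R^{n+1}$ is open. The hypotheses on $a\in C^1(\R;\R^n)$ are those of \cite{GL}. First,
\begin{equation}\label{H0}
Z:=\{a'=0\}\text{ is locally finite.}
\end{equation}
Second, there are $0<\alpha<\beta\le1$ and $\kappa,\tau\ge0$ such that on each bounded interval $I$, uniformly in $\lambda,\delta>0$ and in unit vectors $\zeta'\in\R^{n+1}$,
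\begin{align}
&|\{v\in I:|b(v)\cdot\zeta'|\le\delta\}|\lesssim\delta^\alpha,\label{H1}\\
&|a'(v)|\lesssim\lambda^\kappa\quad\text{if }v\in I\text{ and }\dist(v,Z)\le\lambda,\label{H2}\\
&|\{v\in I:\dist(v,Z)\ge\lambda,\ |b(v)\cdot\zeta'|\le\delta\}|\lesssim\lambda^{-\tau}\delta^\beta.\label{H3}
\end{align}

\begin{thm}\label{thm:averaging}
Assume \eqref{H0}--\eqref{H3}. Let $1\le q\le p\le2$, $\gamma\in[0,1]$, $\sigma\in[0,1)$ and $0<1/\bar p\le1/p'+\sigma$. Let $f\in L^p_{loc}(\Omega\times\R)$ solve \eqref{eq:transport}, where $h$ and $(1+\dist(v,Z)^{-\gamma})g$ belong to $L^q_{loc}$ if $q>1$ and are locally finite measures if $q=1$. Suppose that on each compact $K\subset\Omega\times\R$
\begin{equation}\label{H4}
\norm{f(z,v+y)-f(z,v)}_{L^p(K)}\lesssim|y|^\sigma\qquad(|y|\le1).
\end{equation}
Then for every $\phi\in C_c^\infty(\R)$
\[
\bar f:=\int f\phi\,dv\in W^{s,r}_{loc}(\Omega)\qquad\text{for all }s\in[0,s_*),
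\]
with
\begin{equation}\label{eq:exponents}
\begin{gathered}
s_*=(1-\eta)\theta_\alpha+\eta\theta_\beta,\qquad\frac1r=\frac{1-s_*}p+\frac{s_*}q,\\
\theta_y=\frac{y/\bar p}{y(1/\bar p-1/q')+2},\qquad
\eta=\frac{e_1\theta_\alpha}{e_1\theta_\alpha+e_2\theta_\beta},\\
e_1=\min\Big(\kappa+\gamma,\ \frac1\alpha-1+\gamma\Big),\\
e_2=\max\Big(\frac{2\tau}\beta-\kappa-\gamma,\ \frac{\tau-1}\beta+1-\gamma,\ 0\Big).
\end{gathered}
\end{equation}
If $e_1=e_2=0$, we set $\eta=1$.
\end{thm}

This contains the averaging theorem of \cite{GL}. The exponents $s_*$ and $r$ are the same, the quantities $E_1,E_2$ of \cite{GL} being $e_1\theta_\alpha$ and $e_2\theta_\beta$. The values $\bar p\in[p'/(1+\sigma p'),p']\cap(1,\infty)$ allowed there are allowed here. The hypothesis $f\in L^p_{loc}(W^{\sigma,p}_{loc})$ made there implies \eqref{H4}, because $\norm{F(\cdot+y)-F}_{L^p(\R)}\lesssim|y|^\sigma\norm F_{W^{\sigma,p}(\R)}$.

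The proof in \cite{GL}, which is the only one we know in this generality, cuts the average into a part near $Z$ and dyadic parts away from $Z$. Each part is decomposed again according to the size of the transport symbol, estimated by a multiplier lemma from \cite{G}, and interpolated with an optimization over several parameters. A further interpolation and the reiteration theorem reassemble the parts.

We start instead from the observation that $s_*=\theta_\nu$ for a weighted harmonic mean $\nu$ of $\alpha$ and $\beta$. Up to a logarithm, $\nu$ is an ordinary non-degeneracy exponent for the field $b$ divided by a power of $\dist(v,Z)$. It therefore suffices to split the average once, using a damping rate proportional to that power. A geometric series corrects the resulting test function so that $f$ enters only through its oscillation in $v$. All cases, including $q=1$ and $p=1$, then follow from the single identity \eqref{eq:identity}. The tools are a dyadic partition of frequencies, the inequalities of Bernstein and Chebyshev, and the theorems of Plancherel and Riesz--Thorin.

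Several ingredients are borrowed. Interpolation between $L^1$ and $L^2$ on frequency blocks goes back to DiPerna, Lions and Meyer \cite{DLM}. Damping at a rate independent of $v$ is the method of Perthame and Souganidis \cite{PS} and of Bouchut and Desvillettes \cite{BD}, and Jabin and Vega \cite{JV} exploit its form as an average along characteristics. The closest method is that of Jabin and Perthame \cite{JP}, who combine velocity regularity with the $K$-method, as our last step does. Comparing $f$ with its mollification in $v$ is a device of Bouchut \cite{B}. Our correction amounts to an artificial collision operator. It is related to the use of Kolmogorov equations by Zhu \cite{Zhu} in the case $a(v)=v$.

For conservation laws we recover the second main result of \cite{GL}.

\begin{thm}\label{thm:scl}
Let $A\in C^2(\R;\R^n)$ be such that $a=A'$ satisfies \eqref{H0}--\eqref{H3}. Let $u$ be an entropy solution of \eqref{eq:scl} with $u_0\in L^1(\R^n)$ and $S\in L^1([0,T]\times\R^n)$, and define $f$ by \eqref{eq:chi}. Let $s_*$ and $r$ be given by \eqref{eq:exponents} with $p=2$ and $\bar p=q=\gamma=1$, so that $\theta_y=y/(y+2)$ and $r=2/(1+s_*)$. Then for every $\phi\in C_c^\infty(\R)$
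\[
\int f\phi\,dv\in W^{s,r}_{loc}((0,T)\times\R^n)\qquad\text{for all }s\in[0,s_*).
\]
If $u_0$ and $S$ are also bounded, $u$ itself has this regularity.
\end{thm}

\begin{example}
For the fluxes of Proposition~\ref{prop:model} we have $|a'(v)|=\ell(\ell+1)|v|^{\ell-1}$, and the hypotheses hold with $\alpha=1/\ell$, $\beta=1$ and $\kappa=\tau=\ell-1$. In Theorem~\ref{thm:scl} this gives $e_1=\ell$, $e_2=\max(\ell-2,0)$ and $s_*=\min(\frac13,\frac1{\ell+1})$, which proves the proposition.
\end{example}

\subsection*{Notation}
Constants implied by $\lesssim$ may depend on the data and the exponents. They never depend on the frequencies $N,\zeta$ or on the variable parameters $\rho,\lambda,\delta,t,y$. We write $p'$ for the exponent conjugate to $p$, and $\dd(v)=\min(1,\dist(v,Z))$, with $\dd\equiv1$ if $Z$ is empty. The torus $\T=(\R/2\pi\mathbb Z)^{n+1}$ carries its normalized measure, and $\hat F(\zeta,v)$, $\zeta\in\mathbb Z^{n+1}$, denotes a Fourier coefficient in $z$.

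\subsection*{Structure of the paper}
Both theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{s:kinetic} supplies the two facts on entropy solutions needed for Theorem~\ref{thm:scl}, and Appendix~\ref{s:basic} proves the one $L^p$ estimate that we use.

\section{Proofs of the main results}\label{s:proofs}

\subsection*{Reduction to a single exponent and localization}
Let $\mu=e_1/(e_1+e_2)$, with $\mu=1$ if $e_1=e_2=0$, and put
\[
\frac1\nu=\frac{1-\mu}\alpha+\frac\mu\beta,\qquad c=\frac{\mu\tau}\beta.
\]
By \eqref{eq:exponents} we have $1/s_*=(1-\mu)/\theta_\alpha+\mu/\theta_\beta$. Since $1/\theta_y=1+\bar p(2/y-1/q')$ is affine in $1/y$, this says that $s_*=\theta_\nu$. Moreover, $\mu e_2=(1-\mu)e_1$. Comparing the first entries of $e_2$ and $e_1$ in this equality, and then the second entries, we find
\begin{equation}\label{eq:c}
2c\le\kappa+\gamma,\qquad c+1-\gamma\le1/\nu.
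\end{equation}
Fix $k>1/\nu$, so that $k>1$, and set $\theta=\theta_{1/k}$. Then $\theta\uparrow s_*$ as $k\downarrow1/\nu$, so it is enough to treat $s<\theta$.

Let $\chi\in C_c^\infty(\Omega)$ be supported in a ball of radius $1$. The function $\chi\phi f$ solves \eqref{eq:transport} with $g$ and $h$ replaced by
\[
\chi\phi g\qquad\text{and}\qquad\chi\phi h-\chi\phi'g+\phi f\,b\cdot\nabla\chi.
\]
The hypotheses are preserved because $q\le p$. After periodizing in $z$, we may thus assume the following: $z\in\T$; the $v$-supports of $f,g,h$ lie in the interior of a compact interval $I$; $\bar f=\int f\,dv$; \eqref{H4} holds on $\T\times\R$ for all $y$; and $g=\dd^\gamma g_0$, where $g_0$ and $h$ are in $L^q$, or are finite measures if $q=1$.

Let $\Delta_N$, $N=2,4,8,\dots$, be the usual smooth dyadic frequency blocks on $\T$. Thus $\bar f-\sum_N\Delta_N\bar f$ is a trigonometric polynomial, and $\Delta_N$ is convolution with a kernel $K_N$ such that $\norm{K_N}_{L^1}\lesssim1$ and $\hat K_N$ is supported in
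\[
\Gamma=\{\zeta\in\mathbb Z^{n+1}:N/2\le|\zeta|\le2N\}.
\]
By Bernstein's inequality $\norm{\Delta_N\bar f}_{W^{s,r}}\lesssim N^s\norm{\Delta_N\bar f}_{L^r}$, Theorem~\ref{thm:averaging} reduces to
\begin{equation}\label{eq:goal}
\norm{\Delta_N\bar f}_{L^r}\lesssim N^{-\theta}\log N.
\end{equation}

Fix $N$. A \emph{symbol} is a function $\omega(\zeta,v)$ on $\Gamma\times I$ that is continuous in $v$. For each $v$ it defines a Fourier multiplier $\omega(D,v)$ on the trigonometric polynomials $P$ with frequencies in $\Gamma$. We set
\[
[\omega]=\sup\big\{\norm{\omega(D,v)P}_{L^1}:v\in I,\ \norm P_{L^1}\le1\big\},
\]
and for $G\in C_c(\R)$ we write $G*\omega=\int_IG(\cdot-v')\omega(\zeta,v')\,dv'$. Then
\begin{gather}
[\omega_1\omega_2]\le[\omega_1][\omega_2],\qquad[G*\omega]\le\norm G_{L^1}[\omega],\qquad[\zeta_j]\lesssim N,\label{eq:algebra}\\
\sup|\omega|\le[\omega]\le\#\Gamma\,\sup|\omega|.\label{eq:crude}
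\end{gather}
The bounds \eqref{eq:algebra} come from composition, the triangle inequality and Bernstein's inequality. For \eqref{eq:crude}, take $P=e^{i\zeta\cdot z}$ on the left and use $|\hat P|\le\norm P_{L^1}$ on the right.

\subsection*{Damping at a velocity-dependent rate}
Let $\rho\in(0,1]$. We regularize the $1$-Lipschitz function $\dd$ by setting $w(v)=\rho+\frac1{2\rho}\int_{v-\rho}^{v+\rho}\dd$. Then $w\in C^1$, $|w'|\le1$ and $\max(\dd,\rho)\le w\le\dd+2\rho\le3$. The damping rate and the resolvent are
\begin{equation}\label{eq:R}
\Lambda(v)=N\rho^kw(v)^c,\qquad R(\zeta,v)=\frac{\Lambda(v)}{\Lambda(v)+ib(v)\cdot\zeta}.
\end{equation}
The hypotheses on $a$ enter only through the next lemma.

\begin{lem}\label{lem:R}
We have $[R]\le1$ and
\begin{gather}
\int_I|R(\zeta,v)|^2\,dv\lesssim\rho\qquad\text{for }\zeta\in\Gamma,\label{eq:L2}\\
\frac1\Lambda+\dd^\gamma\Big(\frac1{\rho\Lambda}+\frac{|\Lambda'|+N|a'|}{\Lambda^2}\Big)\lesssim N^{-1}\rho^{-2k}\qquad\text{on }I.\label{eq:cost}
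\end{gather}
\end{lem}

\begin{proof}
Since $R=\int_0^\infty e^{-y}e^{-iyb\cdot\zeta/\Lambda}\,dy$, the operator $R(D,v)$ is an average of translations. Hence $[R]\le1$.

By \eqref{H0}, the set $I\cap\{\dd\le\rho\}$ contributes $O(\rho)$ to \eqref{eq:L2}. The rest of $I$ is covered by $O(\log(2/\rho))$ sets $J=I\cap\{\lambda\le\dd\le2\lambda\}$ with $\lambda\ge\rho$. On such a set $w\le4\lambda$, so $|R|>y$ forces $|b\cdot\zeta|/|\zeta|\lesssim\rho^k\lambda^c/y$. By \eqref{H1} and \eqref{H3}, the measure $M(y)$ of $J\cap\{|R|>y\}$ satisfies
\[
M(y)^{1/\alpha}\lesssim\lambda^c\rho^k/y,\qquad M(y)^{1/\beta}\lesssim\lambda^{c-\tau/\beta}\rho^k/y.
\]
In the geometric mean with weights $1-\mu$ and $\mu$ the powers of $\lambda$ cancel, leaving $M(y)\lesssim(\rho^k/y)^\nu$. Therefore $\int_J|R|^2\,dv=\int_0^12yM(y)\,dy\lesssim\rho^{k\nu}$. As $k\nu>1$, summing over the sets $J$ gives \eqref{eq:L2}.

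Finally, $|\Lambda'|\le c\Lambda/\rho$, $1\le w^\gamma/\rho$, and $|a'|\lesssim w^\kappa$ by \eqref{H2}. So the left side of \eqref{eq:cost} is at most a constant times
\[
\frac{w^\gamma}{\rho\Lambda}+\frac{Nw^{\kappa+\gamma}}{\Lambda^2}
\le N^{-1}\rho^{-2k}\big(w^{k-1+\gamma-c}+w^{\kappa+\gamma-2c}\big),
\]
where we used $\rho^{k-1}\le w^{k-1}$. Both exponents of $w$ are nonnegative by \eqref{eq:c}.
\end{proof}

Let $\varphi\ge0$ be a standard even mollifier on $\R$ at scale $L\rho$, so that $\norm\varphi_{L^2}$ is a constant multiple of $(L\rho)^{-1/2}$. By \eqref{eq:L2} we can fix $L$, independently of $N$ and $\rho$, such that
\begin{equation}\label{eq:half}
\norm\varphi_{L^2}\norm{R(\zeta,\cdot)}_{L^2(I)}\le\tfrac12\qquad\text{for }\zeta\in\Gamma.
\end{equation}

\begin{lem}\label{lem:psi}
There is a symbol $\psi$, smooth in $v$, with
\[
\psi=1+\varphi*(R\psi),\qquad[\psi]+\rho\,[\partial_v\psi]\lesssim\log N.
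\]
\end{lem}

\begin{proof}
Let $\psi_0=1$ and $\psi_{j+1}=\varphi*(R\psi_j)$. Then $[\psi_j]\le1$ by \eqref{eq:algebra}, and $|\psi_j|\le2^{-j}$ by \eqref{eq:half} and Cauchy--Schwarz. Hence $\psi=\sum_{j\ge0}\psi_j$ converges uniformly and solves the equation, which makes it smooth. By \eqref{eq:crude},
\[
[\psi]\le\sum_{j\ge0}\min(1,2^{-j}\#\Gamma)\lesssim\log N.
\]
The bound on $\partial_v\psi=\varphi'*(R\psi)$ follows from \eqref{eq:algebra} and $\norm{\varphi'}_{L^1}\lesssim1/\rho$.
\end{proof}

\subsection*{Proofs of Theorem~\ref{thm:averaging} and Theorem~\ref{thm:scl}}

\begin{proof}[Proof of Theorem~\ref{thm:averaging}]
For $\zeta\in\Gamma$ we have $ib\cdot\zeta\,\hat f=\partial_v\hat g+\hat h$, where $\hat f,\hat g,\hat h$ are finite measures in $v$ supported in the interior of $I$. We test this equation against the $C^1$ function
\[
\frac{R\psi}\Lambda=\frac\psi{\Lambda+ib\cdot\zeta}.
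\]
On the left, $\hat f$ gets multiplied by $(1-R)\psi=1+\varphi*(R\psi)-R\psi$. Since $\varphi$ is even, we obtain
\begin{equation}\label{eq:identity}
\int\hat f\,dv=\int_IR\,\Big(\psi\,(\hat f-\varphi*\hat f)+\frac\psi\Lambda\,\hat h+\omega_0\,\hat g_0\Big)\,dv,
\end{equation}
where the symbol
\[
\omega_0=\dd^\gamma\Big(\frac{\Lambda'+ib'\cdot\zeta}{\Lambda^2}\,R\psi-\frac{\partial_v\psi}\Lambda\Big)
\]
is chosen so that $R\omega_0=-\dd^\gamma\partial_v(R\psi/\Lambda)$.

Let $\cT_\omega F$ be the trigonometric polynomial with coefficients $\hat K_N\int_IR\,\omega\,\hat F\,dv$. Then \eqref{eq:identity} says that $\Delta_N\bar f=U+V$, where
\[
U=\cT_\psi(f-\varphi*f),\qquad V=\cT_{\psi/\Lambda}h+\cT_{\omega_0}g_0.
\]
By \eqref{H4} we have $\norm{f-\varphi*f}_{L^p}\lesssim\rho^\sigma$. By \eqref{eq:algebra}, \eqref{eq:cost} and Lemma~\ref{lem:psi} we have $[\psi/\Lambda]+[\omega_0]\lesssim N^{-1}\rho^{-2k}\log N$. Lemma~\ref{lem:basic} states that $\norm{\cT_\omega F}_{L^p}\lesssim\rho^{1/p'}[\omega]\norm F_{L^p}$, and the same with $q$ in place of $p$. As $\rho^{1/p'+\sigma}\le\rho^{1/\bar p}$, it gives
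\begin{equation}\label{eq:split}
\norm U_{L^p}\lesssim\rho^{1/\bar p}\log N,\qquad\norm V_{L^q}\lesssim N^{-1}\rho^{1/q'-2k}\log N.
\end{equation}
A splitting with these bounds also exists for $\rho>1$, namely the one with $V=0$.

It remains to choose $\rho$. Put $W=N^\theta\Delta_N\bar f/\log N$ and recall that $1/\theta=1+\bar p(2k-1/q')$. For any $t>0$, the choice $\rho=(t/N)^{\bar p\theta}$ in \eqref{eq:split} yields
\[
W=W_0+W_1,\qquad\norm{W_0}_{L^p}\lesssim t^\theta,\qquad\norm{W_1}_{L^q}\lesssim t^{\theta-1}.
\]
If $p=q$, then $r=p$ and we take $t=1$. If $p>q$, define $1/\tilde r=(1-\theta)/p+\theta/q$, so that $\tilde r>r$ because $\theta<s_*$. For $y>0$, Chebyshev's inequality with $t=y^{\tilde r(1/q-1/p)}$ gives
\[
|\{|W|>y\}|\lesssim(t^\theta/y)^p+(t^{\theta-1}/y)^q=2y^{-\tilde r}.
\]
Since $\T$ has finite measure, in both cases $\norm W_{L^r}\lesssim1$. This is \eqref{eq:goal}.
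\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scl}]
Up to sign, $f(z,\cdot)$ is the indicator function of an interval. Hence $\int|f(z,v+y)-f(z,v)|^2\,dv\le2|y|$, which gives \eqref{H4} with $p=2$ and $\sigma=\frac12$. The term $h=\delta_{v=u}S$ is a finite measure, and by Lemma~\ref{lem:kinetic}(i) the measure $\dd^{-\gamma}m$ is locally finite for each $\gamma\in(0,1)$. So Theorem~\ref{thm:averaging} applies to \eqref{eq:kin} with $\bar p=q=1$. Call the resulting exponents $s_*(\gamma)$ and $r(\gamma)=2/(1+s_*(\gamma))$.

As functions of $\gamma\in(0,1]$, $e_1$ is positive and nondecreasing, $e_2$ is nonincreasing, and both are continuous. Thus $s_*(\gamma)\uparrow s_*$ as $\gamma\uparrow1$, and $r(\gamma)\ge r$. The first claim follows, since $W^{s_1,r_1}_{loc}\subset W^{s,r}_{loc}$ for $s_1>s$ and $r_1\ge r$. If $u_0$ and $S$ are bounded, then so is $u$ by Lemma~\ref{lem:kinetic}(ii), and $u=\int f\phi\,dv$ whenever $\phi=1$ on $[-\norm u_\infty,\norm u_\infty]$.
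\end{proof}

\begin{rem}
The only role of $\psi$ is to gain the factor $\rho^\sigma$. If $\sigma=0$, one can take $\varphi=0$ and $\psi=1$ in \eqref{eq:identity} and omit Lemma~\ref{lem:psi}. The gain is available for every $p\in[1,2]$, including $p=1$, where the multiplier lemma in \cite[Appendix~B]{GL} provides no small factor.
\end{rem}

\appendix

\section{Two properties of kinetic solutions}\label{s:kinetic}

Entropy solutions are understood as in \cite{GL}, where the definition is modelled on \cite{CP}.

\begin{defn}
An entropy (or kinetic) solution of \eqref{eq:scl} is a function $u\in C([0,T];L^1(\R^n))$ with $u(0)=u_0$ for which \eqref{eq:chi} solves \eqref{eq:kin} in distributions. Here $m\ge0$ is a Radon measure whose marginal in $v$ has a bounded density that tends to $0$ at infinity.
\end{defn}

The first statement below is the singular moment bound of \cite{GL}, with essentially their argument. The second is the usual maximum principle.

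\begin{lem}\label{lem:kinetic}
Let $u$ be an entropy solution with $u_0$ and $S$ integrable.
\begin{enumerate}
\item[(i)] For $v_0\in\R$ and $\gamma\in(0,1)$, the measure $|v-v_0|^{-\gamma}m$ is locally finite.
\item[(ii)] If $u_0$ and $S$ are bounded, then $|u|\le B(t):=\norm{u_0}_\infty+t\norm S_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is immediate from the bound on the marginal, but the sign of $m$ is enough. Let $H_\varepsilon(v)=\int_0^{v-v_0}(y^2+\varepsilon)^{-\gamma/2}\,dy$, which is locally bounded uniformly in $\varepsilon$. For a test function $\Phi(z,v)\ge0$, equation \eqref{eq:kin} gives
\[
\int\Phi H_\varepsilon'\,dm=\iint H_\varepsilon f\,b\cdot\nabla_z\Phi\,dz\,dv-\int H_\varepsilon\partial_v\Phi\,dm+\int S\,\Phi(z,u)H_\varepsilon(u)\,dz.
\]
The right side stays bounded as $\varepsilon\downarrow0$, and we conclude by monotone convergence.

(ii) Let $H$ be smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. Test \eqref{eq:kin} against $H(v-B(t))$ times cut-offs in $x$ and $v$, and discard the nonpositive term containing $H'm$. The cut-off in $x$ can be removed because $f\in L^1$ and $a$ is locally bounded. The cut-off in $v$ can then be translated to $+\infty$, by the decay of the marginal of $m$. Since $\int fH'(v-B)\,dv=H(u-B)$, we obtain
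\[
\frac{d}{dt}\iint fH(v-B)\,dv\,dx\le\int(S-B')H(u-B)\,dx\le0
\]
in distributions on $(0,T)$. The double integral is nonnegative, continuous in $t$, and zero at $t=0$. It therefore vanishes, which means $u\le B$. The same argument applies to $-u$, an entropy solution for the flux $-A(-v)$ and the force $-S$.
\end{proof}

\section{An estimate for averages}\label{s:basic}

We keep the notation of Section~\ref{s:proofs}. In particular, $\cT_\omega F$ has Fourier coefficients $\hat K_N\int_IR\,\omega\,\hat F\,dv$, with $R$ as in \eqref{eq:R}.

\begin{lem}\label{lem:basic}
For every symbol $\omega$ and every $p\in[1,2]$,
\[
\norm{\cT_\omega F}_{L^p(\T)}\lesssim\rho^{1/p'}\,[\omega]\,\norm F_{L^p(\T\times I)}.
\]
For $p=1$ this also holds for finite measures $F$, with the total variation on the right.
\end{lem}

\begin{proof}
The function $\cT_\omega F$ is the integral, against $F(dz',dv)$, of the translates by $z'$ of $(R\omega)(D,v)K_N$. These have $L^1$ norm $\lesssim[\omega]$ because $[R]\le1$. This proves the case $p=1$, measures included. By Cauchy--Schwarz, \eqref{eq:crude} and \eqref{eq:L2},
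\[
|\widehat{\cT_\omega F}(\zeta)|^2\lesssim\rho\,[\omega]^2\int_I|\hat F(\zeta,v)|^2\,dv,
\]
and Plancherel's theorem gives the case $p=2$. The Riesz--Thorin theorem gives the remaining cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} F.~Bouchut, Hypoelliptic regularity in kinetic equations, \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{BD} F.~Bouchut and L.~Desvillettes, Averaging lemmas without time Fourier transform and application to discretized kinetic equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 19--36.

\bibitem{BGJ} C.~Bourdarias, M.~Gisclon and S.~Junca, Fractional $BV$ spaces and applications to scalar conservation laws, \emph{J. Hyperbolic Differ. Equ.} 11 (2014), 655--677.

\bibitem{CP} G.-Q.~Chen and B.~Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

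\bibitem{DLM} R.~J.~DiPerna, P.-L.~Lions and Y.~Meyer, $L^p$ regularity of velocity averages, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 271--287.

\bibitem{G} B.~Gess, Optimal regularity for the porous medium equation, \emph{J. Eur. Math. Soc.} 23 (2021), 425--465.

\bibitem{GL} B.~Gess and X.~Lamy, Regularity of solutions to scalar conservation laws with a force, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 505--521. We refer to the version arXiv:1707.06866.

\bibitem{JP} P.-E.~Jabin and B.~Perthame, Regularity in kinetic formulations via averaging lemmas, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 761--774.

\bibitem{JV} P.-E.~Jabin and L.~Vega, A real space method for averaging lemmas, \emph{J. Math. Pures Appl.} 83 (2004), 1309--1351.

\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

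\bibitem{PS} B.~Perthame and P.~E.~Souganidis, A limiting case for velocity averaging, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998), 591--598.

\bibitem{TT} E.~Tadmor and T.~Tao, Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs, \emph{Comm. Pure Appl. Math.} 60 (2007), 1488--1521.

\bibitem{Zhu} Y.~Zhu, Averaging lemmas and hypoellipticity, arXiv:2312.03398.

\end{thebibliography}

\end{document}
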